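\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\MS}{MS}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title{Unimodular rows up to powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
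Van der Kallen's group structure on the orbit set of unimodular rows of
length $n$ is defined for rings of dimension at most $2n-4$. We show that,
up to powers of an entry, the orbit set is a group for every commutative
ring. We compute this group, and also $SL_n/E_n$ up to powers, in terms of
$K_1$, $K_2$ and the real spectrum. Suslin's factorial theorem serves to
undo a suspension in $\A^1$-homotopy theory over the integers.
\end{abstract}

\section{An exact sequence for every ring}
Let $A$ be a commutative ring and let $n\geq3$. The ring need not be
noetherian or regular, it need not contain a field, and its dimension is
arbitrary. For a unimodular row $v=(a_1,\ldots,a_n)$ put
$v^{(m)}=(a_1^m,a_2,\ldots,a_n)$. Let $U_n(A)$ be the direct limit of the
orbit set $\Um_n(A)/E_n(A)$ along the maps $v\mapsto v^{(m)}$. The other
terms below are explained in the next section.

\begin{theorem}\label{rows}
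The set $U_n(A)$ is a $\Q$-vector space, naturally in $A$, in such a way
that $\Um_n(A)\to U_n(A)$ is a Mennicke symbol. If $n$ is odd, Suslin's
symbol is an isomorphism
$$\wt:U_n(A)\longrightarrow K_1^{(n)}(A).$$
If $n$ is even, there is a natural exact sequence
$$K_2^{(n)}(A)\xrightarrow{p}H^{2n-2}(A)\to U_n(A)
\xrightarrow{\wt}K_1^{(n)}(A)\xrightarrow{p}H^{2n-1}(A),$$
where $H^*(A)$ is the rational cohomology of the real spectrum of $A$.
\end{theorem}

Suppose for instance that $n$ is odd, or that $-1$ is a sum of squares in
$A$. Then $v^{(m)}$ and $w^{(m)}$ are in the same elementary orbit for some
$m\geq1$ if and only if $\wt(v)-\wt(w)$ is torsion in $K_1(A)$.

There is a companion for square matrices. Let $G_n(A)$ be the direct limit
of the set $SL_n(A)/E_n(A)$ along the maps $g\mapsto g^m$.

\begin{theorem}\label{matrices}
If $n$ is odd, the class in $K_1$ gives a bijection
$$G_n(A)\longrightarrow\bigoplus_{i=2}^{n}K_1^{(i)}(A).$$
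If $n$ is even, there is a natural bijection of sets
$$G_n(A)\longrightarrow\bigoplus_{i=2}^{n-1}K_1^{(i)}(A)\ \oplus\ U_n(A)
\ \oplus\ H^{n-1}(A).$$
If it sends $g\in SL_n(A)$ to $(x,u,e)$, then $x+\wt(u)$ is the class of $g$
in $K_1(A)\otimes\Q$, and $e$ is the pull back of the fundamental class of
$S^{n-1}$ along the first row of $g$.
\end{theorem}

\section{The terms in the theorems}
\subsection{Powers of rows and of matrices}
A \emph{Mennicke symbol} is a map from $\Um_n(A)$ to an abelian group that
is constant on $E_n(A)$-orbits and multiplicative in the first entry. The
target of the universal one is denoted $\MS_n(A)$. Vaserstein \cite{Va}
proved that $v\mapsto v^{(m)}$ respects orbits, and Suslin proved that
$E_n(A)$ is normal in $SL_n(A)$. Our direct limits are taken over the
positive integers, ordered by divisibility.

\subsection{Suslin's symbol}
Let $Q_n$ be the quadric $\sum_{i=1}^nx_iy_i=1$ over $\Z$, with base point
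$(e_1,e_1)$. Suslin \cite{Su1}, \cite[\S2]{Su2} constructed a morphism
$\sigma_n:Q_n\to SL_n$ whose first row is $x^{((n-1)!)}$ and whose class in
$K_1$ is that of the Suslin matrix. He showed that the class $\wt(v)$ of
$\sigma_n(v,w)$ in $SK_1(A)$ does not depend on $w$, and that $\wt$ is a
Mennicke symbol. Multiplying on the left by a constant matrix, we arrange
that $\sigma_n(e_1,e_1)=1$.

We write $K_j^{(i)}(A)$ for the weight $i$ eigenspace of the Adams
operations on $K_j(A)\otimes\Q$. Only weights $i\geq2$ occur in $SK_1$ and
in $K_j$ for $j\geq2$. The class of a matrix in $SL_n(A)$ has no components
of weight above $n$, as it is killed by $\gamma^{n+1}$. See \cite{So}. By
lemmas \ref{lift} and \ref{weight}, the class $\wt(v)$ is pure of weight $n$.

\subsection{The real spectrum}
Put $H^j(A)=H^j(\Sper A,\Q)$. We use the following standard facts
\cite{CC}, \cite{Sch}. These groups commute with filtered colimits of
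rings. They vanish if $-1$ is a sum of squares, and for $j>\dim A$. They
agree with the cohomology of the subspace of closed points. If $X=\Spec A$
is of finite type over $\Z$, they are the singular cohomology groups of
$X(\R)$.

For such $X$ an element of $K_j(A)$ defines an element of
$KO^{-j}(X(\R))$. Up to a nonzero factor, the map $p$ is the component of
degree $2n-j$ of its Pontryagin character. The definition that we actually
use is given in section \ref{rationals}.

\subsection{What was known}
Van der Kallen \cite{vdK1}, \cite{vdK2} made $\Um_n(A)/E_n(A)$ into an
abelian group when $\dim A\leq2n-4$, guided by the analogy with cohomotopy.
For smooth algebras over a field his group has been identified with a
motivic cohomotopy group, see Lerbet \cite{Le}.

The closest earlier result is due to Asok, Fasel and Hopkins \cite{AFH}.
Over a field in which $-1$ is a sum of squares, they showed that $\A^n-0$
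is rationally a motivic Eilenberg--Mac Lane space and that $SL_n$ is
rationally a product of spheres. This essentially gives our theorems for
smooth algebras over such a field. We repeat their argument in section
\ref{nonreal}, in the form we need.

What we add is the treatment of singular rings (section \ref{smooth}), of
orderings (section \ref{rationals}) and of rings that contain no field
(section \ref{integers}). For the last two we rely on work of Asok,
Bachmann, Elmanto and Hopkins \cite{ABEH}. Orderings really change the
answer, as section \ref{examples} shows. Our theorems do not describe what
is lost by passing to powers, although corollary \ref{uniform} bounds it
for odd $n$.

\section{Passing to smooth rings}\label{smooth}
Let $P$ be the henselization of the polynomial ring $\Z[x_a:a\in A]$ along
the kernel of its obvious map onto $A$. Then $P$ depends functorially on
$A$ and is a filtered colimit of smooth $\Z$-algebras. The kernel $J$ of
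$P\to A$ lies in the Jacobson radical, and all elements of $1+4J$ are
squares. Such covers also underlie the observation of Bhatt and Lurie that
connective $K$-theory is determined by smooth rings
\cite[Appendix A]{EHKSY}.

\begin{lemma}\label{lift}
The map $P\to A$ induces bijections on $SL_n/E_n$, on $SK_1$, on
$\Um_n/E_n$ and on $H^*$. The map $K_2(P)\to K_2(A)$ is surjective, and its
kernel is generated by Dennis--Stein symbols.
\end{lemma}
\begin{proof}
The maps on $SL_n$, on $E_n$ and on $\Um_n$ are surjective. By Gauss
elimination and the Whitehead lemma, a matrix in $SL_n(P)$ that is
congruent to $1$ modulo $J$ is elementary. This settles $SL_n/E_n$ and
$SK_1$. For $K_2$ see \cite[III.5.11.1]{We}; surjectivity follows from
$SK_1(P,J)=0$.

Let $v,v'\in\Um_n(P)$ be congruent modulo $J$, and choose a column $w$ with
$vw=1$. Then $g=1+w(v'-v)$ is congruent to $1$ and $vg=v'$. To correct the
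determinant it suffices to realize every element of $1+J$ as $\det h$, with
$vh=v$ and $h\equiv1$. If $c$ is a column of $1-wv$ and $x\in J$, then
$h=1+xce_j$ fixes $v$ and has determinant $1+xc_j$. The entries
$t_1,t_2,\ldots$ of $1-wv$ generate the unit ideal, because $1-wv$ is an
idempotent of rank $n-1$. So an element of $1+J$ may be written as
$$1+\sum_kx_kt_k=(1+x_1t_1)\Bigl(1+\sum_{k>1}x_k't_k\Bigr),
\qquad x_k,x_k'\in J,$$
and we finish by induction.

Finally consider a point of $\Sper P$, that is, an ordered quotient domain
of $P$. In it we have $|x|\leq1/4$ for all $x\in J$. So the convex ideal
generated by $J$ is proper, and its radical is a convex prime. Thus the
point specializes into the closed subset $\Sper A$, and the two real
spectra have the same closed points.
\end{proof}

\section{$\A^1$-homotopy}\label{homotopy}
A \emph{space} over a base will be an object of the $\infty$-category of
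motivic spaces of Morel and Voevodsky \cite{MV}. Spaces are pointed, and
the base is $\Z$ unless we say otherwise. We keep the name of a space after
base change. Recall that base change preserves colimits and finite
products, and that smooth schemes of finite type are compact. If $X$ is
such a scheme, $[X,Z]$ denotes the set of unpointed homotopy classes.

Put $X_n=\A^n-0$, pointed by $e_1$. It is equivalent to $Q_n$ and to
$S^{n-1}\wedge\Gm^{\wedge n}$. So we may view $\sigma_n$ as a map
$X_n\to SL_n$. Write $\psi_m$ for the self map $v\mapsto v^{(m)}$ of $X_n$.

\begin{lemma}\label{represent}
The space $SL_n$ is a loop space. For a smooth $\Z$-algebra $S$ and
$n\geq3$ we have
$$[\Spec S,SL_n]=SL_n(S)/E_n(S),\qquad[\Spec S,X_n]=\Um_n(S)/E_n(S).$$
\end{lemma}
\begin{proof}
By Asok, Hoyois and Wendt \cite{AHW} we have $SL_n\simeq\Omega BSL_n$ over
$\Z$, and the two sets on the left consist of naive homotopy classes. By
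Stavrova \cite{St}, a matrix $g(t)\in SL_n(S[t])$ with $g(0)=1$ is
elementary. By Lindel and Popescu \cite{Po}, the kernel of
$v(t)\in\Um_n(S[t])$ is extended from $S$. Hence $v(t)=v(0)g(t)$ for such a
matrix $g(t)$.
\end{proof}

We form the telescopes
$$Y_n=\colim(X_n\xrightarrow{\psi_2}X_n\xrightarrow{\psi_3}\cdots),\qquad
T_n=\colim(SL_n\xrightarrow{g^2}SL_n\xrightarrow{g^3}\cdots),$$
and put $T=\colim_NT_N$. For smooth $S$ we then have
\begin{equation}\label{telescopes}
U_n(S)=[\Spec S,Y_n],\qquad G_n(S)=[\Spec S,T_n].
\end{equation}

The rational $K$-theory spectrum over $\Z$ is the sum of its Adams
eigenspaces \cite{Ri}, \cite[14.1]{CD}. This gives infinite loop spaces
$L_i$ with
$$\pi_j\Map(X,L_i)=K_{j+1}^{(i)}(X)$$
for smooth $X$, and H-maps $SL\to L_i$. The stalks of the space $SL$ are
connected H-spaces, with $\pi_j=K_{j+1}$ for $j\geq1$. So both $T$ and
$\colim_N(L_2\times\cdots\times L_N)$ are the stalkwise rationalization of
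$SL$, and we identify them:
\begin{equation}\label{split}
T=\colim_N\,(L_2\times\cdots\times L_N).
\end{equation}
This decomposition persists after any base change.

\begin{lemma}\label{weight}
Let $n\geq2$. For $i\neq n$ every pointed map $X_n\to L_i$ is null. The
space of pointed maps $X_n\to L_n$ is the discrete group $\Q$. It is
spanned by the class of $\sigma_n$, and $\psi_m$ acts on it as
multiplication by $m$.
\end{lemma}
\begin{proof}
As $X_n$ is a sphere, $\pi_j$ of the space of pointed maps $X_n\to L_i$ is
$K_j^{(i-n)}(\Z)$. This is $\Q$ for $j=0$ and $i=n$, and it vanishes if
exactly one of $j$ and $i-n$ is zero. On complex points $\psi_m$ has degree
$m$. In particular the first row of $\sigma_n$ has nonzero degree, so
$\sigma_n$ has infinite order in $\pi_{2n-1}SU(n)=\pi_{2n-1}SU$. Thus
complex realization is injective on our copy of $\Q$, which proves the
rest.
\end{proof}

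So the class of $\sigma_n$ extends uniquely to a map $\wt:Y_n\to L_n$. From
\eqref{split} we also have a map $T_n\to L_2\times\cdots\times L_n$.

\section{Fields without orderings}\label{nonreal}
Let $k$ be a perfect field. We write $\Sigma^\infty$ for the suspension
spectrum with respect to the simplicial circle; $\Gm$ is never inverted.

Call a space over $k$ \emph{simple} if it is connected and $\pi_1$ acts
trivially on all its homotopy sheaves. By Morel \cite{Mo} these sheaves are
then strictly $\A^1$-invariant. So the Postnikov tower consists of
principal fibrations classified by maps to motivic infinite loop spaces.
This yields the following Whitehead theorem, cf.\ \cite{AFH}.
\begin{quote}
A map $f$ of simple spaces is an equivalence if $\Sigma^\infty f$ is one.
\end{quote}
The stalkwise rationalization $Z_\Q$ of a simple space is again a simple
space, with $\Sigma^\infty Z_\Q=\Sigma^\infty Z\otimes\Q$. Hence $f$ is an
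isomorphism on $\pi_*\otimes\Q$ if $\Sigma^\infty f\otimes\Q$ is an
equivalence. Also, $Z$ has rational homotopy sheaves if and only if
$\Sigma^\infty Z$ is rational. We then call $Z$ \emph{rational}.

For $a\geq1$ the endomorphism ring of $\Sigma^\infty\Gm^{\wedge a}$ is the
Grothendieck--Witt ring $\GW(k)$ \cite{Mo}. The class of $\psi_m$ in it is
the form $m_\epsilon=\langle1,-1,1,\ldots\rangle$ of rank $m$. As
$2_\epsilon x=\operatorname{rank}(x)\,2_\epsilon$ for all $x$, inverting
all $m_\epsilon$ turns $\GW(k)$ into $\Q$. For $n\geq3$ the space $Y_n$ is
therefore simply connected and rational, over any $k$. The spaces $T_n$,
$T$ and $L_i$ are simple and rational too.

\begin{proposition}[Asok, Fasel, Hopkins]\label{afh}
Let $-1$ be a sum of squares in $k$. Then $X_i\to L_i$ is a rationalization
over $k$ for all $i\geq2$. For $n\geq3$ the maps $Y_n\to L_n$ and
$T_n\to L_2\times\cdots\times L_n$ are equivalences over $k$.
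\end{proposition}
\begin{proof}
Now $\GW(k)\otimes\Q=\Q$. So for $N\geq3$ each $\psi_m$ is an automorphism
of $\pi_*(X_N)\otimes\Q$, and $X_N\to Y_N$ is a rationalization. Therefore
$\sigma_N$ splits the rational long exact sequence of the fibration
$SL_{N-1}\to SL_N\to X_N$. Starting from $SL_2\simeq X_2$, we find that the
$\sigma_i$ give an isomorphism
$$\bigoplus_{i=2}^N\pi_*(X_i)\otimes\Q\longrightarrow\pi_*(SL_N)\otimes\Q
=\pi_*(T_N).$$
In the limit we get an isomorphism
$\bigoplus_i\pi_*(X_i)\otimes\Q\to\bigoplus_i\pi_*(L_i)$. By lemma
\ref{weight} it is diagonal. So each $\pi_*(X_i)\otimes\Q\to\pi_*(L_i)$ is
an isomorphism, and all assertions follow.
\end{proof}

\section{The rational numbers}\label{rationals}
Let $r$ be real realization. It sends a smooth scheme $X$ to $X(\R)$ and
preserves colimits and finite products. Its right adjoint $R$ is given by
$R(B)(X)=\Map(X(\R),B)$. Put $R_j=R(K(\Q,j))$, so that
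$[X,R_j]=H^j(X(\R),\Q)$.

\begin{lemma}\label{realization}
The space $rY_n$ is contractible and $rT_n=SO(n)_\Q$. The space $rL_i$ is
contractible for odd $i$ and is a $K(\Q,2i-1)$ for even $i$.
\end{lemma}
\begin{proof}
On $\R^n-0$ the map $\psi_2$ is null homotopic. The claim on $T_n$ is
clear. By proposition \ref{afh} over $\C$, the complex realization of $L_i$
is that of $Y_i$ (of $T_2$ if $i=2$), which is a $K(\Q,2i-1)$. The map
$SO_\Q\to SU_\Q$ from the real to the complex realization of $T$ respects
\eqref{split}. It is injective on homotopy groups, and $\pi_*(SO_\Q)$
consists of one copy of $\Q$ in each degree $4j-1$.
\end{proof}

So for even $n$ proposition \ref{afh} fails over $\Q$, and we have to
correct the targets. We define, over $\Z$, maps
$$\alpha:Y_n\to W_n,\qquad\beta:T_n\to M_n.$$
For odd $n$ we take $W_n=L_n$ and $M_n=L_2\times\cdots\times L_n$, with the
maps we already have.

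Let $n$ be even. Define $p$ to be the unit
$L_n\to R(rL_n)\simeq R_{2n-1}$. As $r$ and $R$ preserve finite products,
$p$ is a map of $E_\infty$-groups. Let $W_n$ be its fiber, and put
$$M_n=L_2\times\cdots\times L_{n-1}\times W_n\times R_{n-1}.$$
Since $rY_n$ is contractible, $\wt$ lifts uniquely to $\alpha:Y_n\to W_n$.
The obstruction to lifting $T_n\to L_n$ to $W_n$ is a primitive class in
$H^{2n-1}(SO(n),\Q)$. It vanishes, because the primitive classes live in
degrees $3,7,\ldots,2n-5$ and $n-1$. We fix a lift. The last component of
$\beta$ is the class in $H^{n-1}(SO(n),\Q)$ pulled back from $S^{n-1}$
along the first row.

Restriction to $\Q$, or to an \'etale $\Z$-algebra, preserves finite
limits. Over a base without real points the $R_j$ are contractible, so
there $\alpha$ and $\beta$ are the maps of section \ref{homotopy} again.
In the rest of this section the base is $\Q$.

Let $\rho:S^0\to\Gm$ be given by $-1$, and let $Z[\rho^{-1}]$ be the
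colimit of $Z\to\Gm\wedge Z\to\Gm^{\wedge2}\wedge Z\to\cdots$. By
\cite[Theorem 1.1]{ABEH}, the spaces that satisfy real \'etale descent form
a category equivalent to that of sheaves on the real spectrum of the base,
and for connected $Z$ the reflection of $Z$ into this category is
$Z[\rho^{-1}]$. Now $\Sper\Q$ is a point, and $R(B)$ satisfies real \'etale
descent and has global sections $B$. So $R$ is an equivalence onto this
category, and
\begin{equation}\label{ret}
rR(B)\simeq B,\qquad Z[\rho^{-1}]\simeq R(rZ)\quad\text{for connected }Z.
\end{equation}

Let $\cC$ be the localizing subcategory of motivic $S^1$-spectra generated
by the $\Sigma^\infty(\Gm\wedge X_+)$ with $X$ smooth. It is an ideal for
the smash product. Call a space $Z$ \emph{good} if it is simple and
rational and $\Sigma^\infty Z$ lies in $\cC$. Retracts and finite products
of good spaces are good.

\begin{lemma}\label{good}
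The spaces $Y_n$, $T_n$, $W_n$, $M_n$ are good, and $rW_n$ is contractible.
\end{lemma}
\begin{proof}
If $V$ is a dense open subset of a smooth scheme $X$, then
$\Sigma^\infty(X/V)$ lies in $\cC$. To see this, stratify the complement
into smooth pieces with trivial normal bundles and use homotopy purity. As
$SL_N$ shares a dense open subset with an affine space, it follows that
$\Sigma^\infty SL_N$ lies in $\cC$. So does $\Sigma^\infty X_n$. Hence
$Y_n$, $T_n$, $T$ and the $L_i$ are good. With lemma \ref{realization} this
settles the case of odd $n$.

For $j\geq1$ we have $R_j\simeq K(\Q,j)[\rho^{-1}]$ by \eqref{ret}. So
$R_j$ is connected and $\Sigma^\infty R_j$ lies in $\cC$. Being a rational
infinite loop space, it is good.

Let $n$ be even. The fibration $R_{2n-2}\to W_n\to L_n$ shows that the
H-space $W_n$ is connected and rational. As $R_{2n-1}$ is connected, it is
the classifying space of $R_{2n-2}$, and $p$ is the colimit of the map of
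bar constructions
$$W_n\times R_{2n-2}^{\,\bullet}\longrightarrow R_{2n-2}^{\,\bullet}.$$
Stably, each inclusion $W_n\to W_n\times R_{2n-2}^{\,a}$ has its cofiber in
$\cC$. Hence so does $W_n\to L_n$, and $W_n$ is good. Applying $r$ to the
bar constructions, we see that $rW_n$ is the fiber of $r(p)$. By
\eqref{ret} the map $r(p)$ is an equivalence.
\end{proof}

The proof of the next lemma uses Morel's transfer. Compare his splitting of
the rational stable category into a plus and a minus part
\cite[16.2]{CD}.

\begin{lemma}\label{criterion}
Let $f$ be a map of good spaces. If $f$ is an equivalence over $\Q(i)$ and
$rf$ is an equivalence, then $f$ is an equivalence.
\end{lemma}
\begin{proof}
We work stably and with rational coefficients. Let $D=\Spec\Q(i)$, let $E$
be the colimit of its \v Cech nerve, and let $\tilde E$ be the cofiber of
$E_+\to S^0$. Then $D_+\wedge\tilde E=0$.

We claim that $\rho:\Gm\wedge\tilde E\to\Gm^{\wedge2}\wedge\tilde E$ is an
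equivalence. The endomorphism rings of $\Gm$ and of $\Gm^{\wedge2}$ are
$\GW(\Q)\otimes\Q=\Q\times\Q$. The two coordinates are rank and signature,
that is, the degrees of the complex and the real realization. View $D$ as a
closed point of $\mathbb P^1$. The composite
$$\mathbb P^1\to\mathbb P^1/(\mathbb P^1-D)\simeq\mathbb P^1\wedge D_+
\to\mathbb P^1$$
gives an endomorphism $\tau$ of $\Gm$, and hence of $\Gm^{\wedge2}$. It has
coordinates $(2,0)$ and becomes zero after smashing with $\tilde E$. The
multiplication of $\Gm$ gives the stable Hopf map
$\eta:\Gm^{\wedge2}\to\Gm$, whose real realization has degree $-2$. Thus
$\eta\rho$ and $\rho\eta$ have coordinates $(0,-2)$. So $\eta\rho+\tau$ and
$\rho\eta+\tau$ are invertible, and the claim follows.

Consequently $\rho:F\wedge\tilde E\to\Gm\wedge F\wedge\tilde E$ is an
equivalence for every $F$ in $\cC$. If moreover $F$ vanishes over $\Q(i)$,
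then $F\wedge E_+=0$ by the projection formula. In that case
$F\simeq F\wedge\tilde E$, so $\rho:F\to\Gm\wedge F$ is an equivalence.

Let $C$ be the cofiber of $f$. It is connected, and its suspension spectrum
is already rational. Apply the above to the spectra
$F=\Sigma^\infty(\Gm^{\wedge a}\wedge C)$. With \eqref{ret} we get
$$\Sigma^\infty C\simeq\Sigma^\infty C[\rho^{-1}]\simeq
\Sigma^\infty R(rC)=0.$$
Now use the Whitehead theorem.
\end{proof}

\begin{proposition}\label{fibers}
The maps $\alpha$ and $\beta$ are equivalences over $\Q$ and over every
prime field $\F_\ell$.
\end{proposition}
\begin{proof}
The map $\Z\to\F_\ell$ factors through an \'etale $\Z$-algebra without real
points. Indeed one may take the integers of an imaginary quadratic field in
which $\ell$ splits, and invert the discriminant. So over $\F_\ell$, and
likewise over $\Q(i)$, we are in the situation of proposition \ref{afh}.

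By lemmas \ref{good} and \ref{criterion} it remains to look at real
realizations. Both $rY_n$ and $rW_n$ are contractible. For odd $n$ the
space $SO(n)_\Q$ has its homotopy in degrees $3,7,\ldots,2n-3$, where it
agrees with that of $SO_\Q$. So $r\beta$ is an equivalence by lemma
\ref{realization}. For even $n$ we have the exact sequence
$$0\to\pi_*SO(n-1)_\Q\to\pi_*SO(n)_\Q\to\pi_*S^{n-1}_\Q\to0.$$
The first term maps isomorphically to $\pi_*r(L_2\times\cdots\times
L_{n-1})$, by the odd case. The last term maps isomorphically to
$\pi_*rR_{n-1}$, by \eqref{ret}.
\end{proof}

\section{The integers}\label{integers}
Over $\Z$ the Whitehead theorem of section \ref{nonreal} is not at our
disposal. The localization theorem of Morel and Voevodsky does show that a
space is contractible if it is contractible over every residue field
\cite[Proposition 2.1]{ABEH}. So the cofibers of $\alpha$ and $\beta$ are
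contractible, and $\alpha$ and $\beta$ become equivalences after one
suspension. It is observed in \cite[\S2]{ABEH} that this suffices for a map
between retracts of loop spaces. We need a version for telescopes.

\begin{lemma}\label{desuspend}
Let $f:Z\to Z'$ be a map of spaces with contractible cofiber. Assume that
$Z'$ is an $E_\infty$-group, and that every map from a compact space to $Z$
factors up to homotopy through a loop space. Then $[X,Z]\to[X,Z']$ is
bijective for every smooth scheme $X$ of finite type.
\end{lemma}
\begin{proof}
Write $f$ as a filtered colimit of maps $f_\lambda:Z_\lambda\to Z'_\lambda$
of compact spaces, with cofibers $C_\lambda$. These are compact and their
colimit is contractible. So for each $\lambda$ there is a $\mu\geq\lambda$
such that $C_\lambda\to C_\mu$ is null. Fix such a pair.

Factor $Z_\mu\to Z$ through a loop space $\Omega B$. The adjoint of
$Z_\lambda\to Z_\mu\to\Omega B$ is a map $\Sigma Z_\lambda\to B$. Its
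composite with $C_\lambda\to\Sigma Z_\lambda$ is null, since it factors
through $C_\lambda\to C_\mu$. So it extends over $\Sigma Z'_\lambda$.
Taking adjoints again, we obtain
$$s_\lambda:Z'_\lambda\to\Omega B\to Z$$
such that $s_\lambda f_\lambda$ is homotopic to the structure map
$Z_\lambda\to Z$.

Suppose two maps $X\to Z$ become homotopic in $Z'$. They lift to some
$Z_\lambda$ in such a way that they are homotopic in $Z'_\lambda$. Applying
$s_\lambda$ shows that they are homotopic in $Z$.

The map $fs_\mu$ and the structure map $Z'_\mu\to Z'$ agree on $Z_\mu$. So
their difference factors through $C_\mu$, and they agree on $Z'_\lambda$.
Every map $X\to Z'$ factors through some $Z'_\lambda$, and therefore lifts
to $Z$.
\end{proof}

\begin{proof}[Proof of theorems \ref{rows} and \ref{matrices}]
A map from a compact space to $T_n$ factors through $SL_n$, which is a loop
space. A map from a compact space to $Y_n$ factors through some stage
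$X_n$. The map from there to a sufficiently late stage is a $\psi_m$ with
$m$ divisible by $(n-1)!$. \emph{By Suslin's theorem it factors through
$SL_n$ as well}, by means of $\sigma_n$. So lemma \ref{desuspend} applies
to $\alpha$ and $\beta$. With \eqref{telescopes} we get, for smooth $S$,
$$U_n(S)=[\Spec S,W_n],\qquad G_n(S)=[\Spec S,M_n].$$

The second formula is theorem \ref{matrices} for $S$. The first makes
$U_n(S)$ an abelian group. For odd $n$ it is $K_1^{(n)}(S)$. For even $n$
the fibration $W_n\to L_n\to R_{2n-1}$ gives the exact sequence, which also
shows that $U_n(S)$ is a $\Q$-vector space.

We check that the class of a row is multiplicative in the first entry. The
universal case is the open subscheme $X$ of $\A^{n+1}$ on which
$(xy,a_2,\ldots,a_n)$ is unimodular. Suslin's result, applied to an affine
bundle over $X$ with affine total space, gives the relation in $[X,L_n]$.
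And $[X,W_n]\to[X,L_n]$ is injective, because for even $n$ we have
$n+1<2n-2$ and thus $H^{2n-2}(X(\R),\Q)=0$.

All terms commute with filtered colimits of rings, so both theorems hold
for the ring $P$ of section \ref{smooth}. By lemma \ref{lift} all terms for
$A$ are the same as for $P$, except that $K_2^{(n)}(A)$ is a quotient of
$K_2^{(n)}(P)$. A Dennis--Stein symbol is pulled back from the ring
$\Z[a,b,(1-ab)^{-1}]$, whose $H^{2n-2}$ vanishes. So $p$ factors through
this quotient, and the sequence for $A$ is exact. Everything is natural
because $P$ is a functor of $A$.
\end{proof}

\section{Rings of finite dimension}
We first identify the universal Mennicke symbol up to torsion. This applies
in particular to the first term $\MS_d(A)$ of the exact sequence studied in
\cite{vdK2}, for $d\geq3$.

\begin{corollary}
Let $A$ be noetherian of dimension $d\leq2n-3$. Then Suslin's symbol
induces an isomorphism $\MS_n(A)\otimes\Q\to K_1^{(n)}(A)$.
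\end{corollary}
\begin{proof}
Both $H^{2n-2}(A)$ and $H^{2n-1}(A)$ vanish, so the composite
$$U_n(A)\to\MS_n(A)\otimes\Q\to K_1^{(n)}(A)$$
is bijective. The classes of rows in $\MS_n(A)$ are closed under products
by \cite[Lemma 3.2]{vdK2}. They are closed under inverses too: replace the
first entry by its inverse modulo the others. So the first map is
surjective, and both maps are bijective.
\end{proof}

Next we bound the power that is needed, with no relation between $n$ and
$d$.

\begin{corollary}\label{uniform}
For odd $n$ and any $d$ there is an $m\geq1$ with the following property.
If $A$ is noetherian of dimension at most $d$, and $v,w\in\Um_n(A)$ satisfy
$\wt(v)=\wt(w)$ in $K_1(A)$, then $w^{(m)}\in v^{(m)}E_n(A)$.
\end{corollary}
\begin{proof}
Let $N=\max(n,d+2)$. Apply theorem \ref{rows} to the weight $n$ component
of the class of the generic matrix over $\Z[SL_N]$. It gives a morphism
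$f:SL_N\to X_n$ whose symbol is $m$ times this component, for some
$m\geq1$. The rows $f\circ\sigma_n$ and $x^{(m)}$ over $\Z[Q_n]$ then have
the same rational symbol. By the same theorem we may assume that they are
in the same elementary orbit, after replacing $f$ by a power and $m$ by the
corresponding multiple.

By lemma \ref{represent} for the ring $\Z[SL_N][t]$, the rows $f(g)$ and
$f(ge_{ij}(t))$ are in the same orbit. So $f$ sends cosets of $E_N(A)$ into
orbits of $E_n(A)$. By the injective stability theorem of Bass and
Vaserstein, the matrices that $\sigma_n$ attaches to $v$ and $w$ lie in the
same coset of $E_N(A)$.
\end{proof}

\section{Rows that topology does not detect}\label{examples}
Let $n$ be even. We show that both correction terms in theorem \ref{rows}
occur. For $A=\Z[SL_{n+1}]$, the map $p$ sends the weight $n$ component of
the generic matrix to the nonzero primitive class of degree $2n-1$ on
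$SO(n+1)$. So no nonzero multiple of that component is the symbol of a row
of length $n$.

The other term is less expected. In \cite{vdK2} orbit sets are compared
with sets of homotopy classes of continuous maps. The following row escapes
that comparison, and $K_1$ as well.

\begin{proposition}
Let $n\geq4$ be even and let $A=\Z[Q_{2n-1}]$. Then $U_n(A)\cong\Q$. There
is a row $v\in\Um_n(A)$ with $\wt(v)=0$ that is null homotopic on real
points and on complex points, while no $v^{(m)}$ is the first row of an
elementary matrix.
\end{proposition}
\begin{proof}
For $j=1,2$ we have
$$K_j^{(n)}(A)=K_j^{(n)}(\Z)\oplus K_{j-1}^{(1-n)}(\Z)=0.$$
The real points of $Q_{2n-1}$ have the homotopy type of $S^{2n-2}$. So the
exact sequence gives $U_n(A)\cong H^{2n-2}(A)=\Q$. Take a row with nonzero
class. All its powers have nonzero class too. Its symbol is torsion, and
its even powers are null homotopic on real points. On complex points it
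defines an element of $\pi_{4n-3}(S^{2n-1})$. This element dies in the
telescope $S^{2n-1}_\Q$, hence after passing to some power. So a
sufficiently divisible power is as required.
\end{proof}

\end{document}
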